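\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\CCI{\hat{\mathbb{C}}}
\def\NN{\mathbb{N}}
\def\g{\gamma}
\def\G{\Gamma}
\def\GN{\Gamma^{\mathbb{N}}}
\def\ttau{\tilde{\tau}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\begin{document}
\title{Postcritically bounded polynomial semigroups:\\ random Julia sets without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random compositions of polynomials drawn from a compact family that generates a semigroup with bounded planar postcritical set. Sumi divided the semi-hyperbolic families of this kind into three classes. We prove a trichotomy that needs no hyperbolicity assumption: all fiberwise Julia sets are uniform quasicircles, or almost every one is a Jordan curve but not a quasicircle, or two independent ones meet almost surely. An example shows that the last ``almost surely'' cannot be dropped, and that the class depends on the probabilities as well as on the family. It follows that a random Julia set is almost surely a Jordan curve whenever the Julia set of the semigroup is disconnected, even if the generators have Cremer points or Siegel disks. Moreover, we show that the random basin of infinity is almost surely a H\"older domain, unless some point at which semi-hyperbolicity fails lies on almost every Julia set. We also give conditions under which an individual sequence has a Jordan curve as its Julia set.
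\end{abstract}

\tableofcontents

\section{Introduction}
The iteration theory of a single polynomial (see \cite{M}) has two closely related extensions. One is the dynamics of semigroups, begun by Hinkkanen and Martin \cite{HM}. The other is random iteration, begun by Forn\ae ss and Sibony \cite{FS}. This paper concerns the shape of a random Julia set in the case where all the Julia sets that can occur are connected. We first fix the terminology.

\begin{df}
Let Poly$_{\deg\ge2}$ be the space of polynomials of degree at least two, with the topology of uniform convergence on $\CCI$. Let $G$ be the semigroup generated under composition by a non-empty compact set $\G\subset\mbox{Poly}_{\deg\ge2}$.
\begin{enumerate}
\item The {\bf Fatou set} $F(G)$ is the largest open set on which $G$ is normal. Its complement is the {\bf Julia set} $J(G)$.
\item $P^*(G)$ is the closure in $\CC$ of the set of finite critical values of the elements of $G$. If it is bounded, $G$ is {\bf postcritically bounded} and we write $G\in\mathcal G$. If in addition $J(G)$ is disconnected, we write $G\in\mathcal G_{dis}$.
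\item A point lies outside $UH(G)$ if there are a disk $V$ around it and an $N\in\NN$ such that every $g\in G$ has degree at most $N$ on each component of $g^{-1}(V)$. We call $G$ {\bf semi-hyperbolic} if $UH(G)\cap J(G)=\emptyset$, and {\bf hyperbolic} if $P^*(G)\cap J(G)=\emptyset$.
\end{enumerate}
\end{df}

\begin{df}
Let $\sigma$ be the shift on $\GN$. For $\g=(\g_1,\g_2,\ldots)\in\GN$ put $f_{\g,n}=\g_n\circ\cdots\circ\g_1$ and $f_{\g,0}=\mathrm{id}$. Let $K_\g$ be the set of points with bounded orbit under $\{f_{\g,n}\}_n$. The basin of infinity is $A_\g=\CCI\setminus K_\g$, and the {\bf fiberwise Julia set} is $J_\g=\partial K_\g$. For $\g=(h,h,\ldots)$ we write $K(h)$ and $J(h)$. For a Borel probability measure $\tau$ with support $\G$, let $\ttau$ be the product measure on $\GN$.
\end{df}

The class $\mathcal G$ was studied by Sumi in \cite{S}, and in the published series \cite{SI,SII,SIII}. His classification theorem \cite[Theorem 2.52]{S} places each semi-hyperbolic $G\in\mathcal G$ in one of three classes. In class (I), all $J_\g$ are uniform quasicircles. In class (II), for every $\tau$, almost every $J_\g$ is a Jordan curve but not a quasicircle. In class (III), any two of the sets $J_\g$ meet. In particular, almost every $J_\g$ is a Jordan curve if $G\in\mathcal G_{dis}$ is semi-hyperbolic. The proofs use that $\g\mapsto J_\g$ is continuous and that $A_\g$ is a John domain. Both properties can fail without semi-hyperbolicity.

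Less was known for a general $G\in\mathcal G_{dis}$. Almost every $J_\g$ has zero area and exactly two complementary components, and $J_\g$ is a quasicircle if certain generators occur in $\g$ with bounded gaps \cite[Theorem 2.40]{S}. Stankewitz and Sumi \cite{SS} found Cantor families of quasicircles separating Fatou components. Jaerisch and Sumi \cite{JS} computed the dimension of $J(G)$ for non-hyperbolic examples by inducing. These results do not decide whether a typical $J_\g$ is locally connected.

\begin{ques}
Let $G\in\mathcal G_{dis}$ be arbitrary. Is almost every $J_\g$ a Jordan curve? Does the classification extend to all of $\mathcal G$?
\end{ques}

We answer the first question affirmatively (Corollary~\ref{dis}). The classification as worded above is false for general $G\in\mathcal G$ (Example~\ref{threshold}). Our main result is that the trichotomy holds for every $G\in\mathcal G$ once $\tau$ is fixed and ``any two'' in (III) is read as ``almost every pair'' (Theorem~\ref{class}). We also prove that almost every $A_\g$ is a H\"older domain under a condition much weaker than semi-hyperbolicity. It suffices that $UH(G)$ avoid the set of points lying on almost every $J_\g$, and this set is often empty (Theorem~\ref{holder}).

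The main idea is to estimate the area of the set of points that escape, but have not escaped by time $n$. This one number controls the Riemann map of $A_\g$ along all external rays at once. It never increases with $n$, so long stretches of non-hyperbolic behavior cannot undo an earlier gain. The distortion lemma for bounded degree comes from Carleson, Jones and Yoccoz \cite{CJY}, and the use of holes pulled back at a positive proportion of times goes back to Przytycki and Rohde \cite{PR}. Cutting a sequence at the occurrences of chosen generators is the inducing of \cite{JS}.

Some of the additional conclusions in \cite[Theorem 2.52]{S} are not extended. The John property is false in general (Example~\ref{cremer}). In the third class we prove only that $J(G)$ is connected, where Sumi obtains arcwise connectedness. We obtain Jordan curves on a set of full measure, and on a residual set only in the setting of Theorem~\ref{every}. Proposition~\ref{siegel} describes an obstacle to the general residual statement.

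The results are stated in Section~\ref{Main}. Section~\ref{Tools} collects the tools, and Section~\ref{Proofs} contains the proofs.

\section{Main results}\label{Main}
From now on, $\G$ is a non-empty compact subset of Poly$_{\deg\ge2}$, and the semigroup $G$ that it generates belongs to $\mathcal G$. Then each $A_\g$ is simply connected.

\begin{df}
Let $\psi_\g:\{|\zeta|>1\}\to\CC\setminus K_\g$ be the conformal map with $\lim_{\zeta\to\infty}\psi_\g(\zeta)/\zeta>0$. The images of radial half-lines are the {\bf external rays}. We call $A_\g$ a {\bf H\"older domain} if $\psi_\g$ is H\"older continuous on $\{1<|\zeta|\le2\}$. A {\bf $K$-quasicircle} is the image of a circle under a $K$-quasiconformal homeomorphism of $\CCI$. We write $J_\beta<J_\alpha$ if $J_\beta$ lies in a bounded component of $\CC\setminus J_\alpha$.
\end{df}

The boundary of a H\"older domain is locally connected and has Hausdorff dimension less than two \cite{JM}.

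\subsection{Fiberwise Julia sets that are Jordan curves}\label{fib}
We begin with individual sequences. The proofs are in Section~\ref{pffib}.

\begin{thm}\label{crit}
Let $\Omega$ be a bounded Jordan domain containing $P^*(G)$, and put
\[N_n(\g)=\sharp\{0\le j<n\mid \Omega\subset K_{\sigma^j(\g)}\}.\]
There is a $\theta\in(0,1)$, depending only on $\G$ and $\Omega$, such that the following hold for every $\g\in\GN$.
\begin{enumerate}
\item If $\sum_n\theta^{N_n(\g)}<\infty$, then $J_\g$ is a Jordan curve.
\item If $\liminf_n N_n(\g)/n>0$, then in addition $A_\g$ is a H\"older domain.
\end{enumerate}
\end{thm}

Thus $N_n(\g)\ge C\log n$, with $C$ large, already gives a Jordan curve. In the next theorem no rate is needed.

\begin{thm}\label{every}
Let $\G$ be finite and $h_0\in\G$. Suppose that for each $h\in\G\setminus\{h_0\}$ the set $h(K(h_0))$ lies in a component $V_h$ of $\intr K(h_0)$, and that no $V_h$ is a Siegel disk of $h_0$ or an iterated preimage of one. Then $J_\g$ is a Jordan curve whenever $\g_n\ne h_0$ for infinitely many $n$.
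\end{thm}

\begin{cor}\label{two}
Let $G\in\mathcal G_{dis}$ be generated by two polynomials without Siegel disks. Then all but countably many connected components of $J(G)$ are Jordan curves.
\end{cor}

For semi-hyperbolic $G$ this follows from \cite[Theorem 2.44]{S}. Pilgrim and Tan \cite{PT} proved an analogous result for hyperbolic rational maps.

The next theorem shows that a single quasicircle can force hyperbolicity.

\begin{thm}\label{qc}
Suppose that $J_\g$ is a quasicircle. Then there is a $\delta>0$ such that, for all $n$, the finite critical values of $f_{\g,n}$ are at distance at least $\delta$ from $J_{\sigma^n(\g)}$. If moreover the $\sigma$-orbit of $\g$ is dense in $\GN$, then $G$ is hyperbolic.
\end{thm}

\subsection{Random dynamics and classification}\label{ran}
The following is the main theorem. The proofs for this subsection are in Section~\ref{pfran}.

\begin{thm}\label{class}
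Let $G\in\mathcal G$ be generated by $\G$, and let $\tau$ be a Borel probability measure with support $\G$. Then exactly one of the following holds.
\begin{enumerate}
\item\label{c1} $G$ is hyperbolic, and there is a $K\ge1$ such that every $J_\g$ is a $K$-quasicircle.
\item\label{c2} For $\ttau$-almost every $\g$, the set $J_\g$ is a Jordan curve but not a quasicircle, and $A_\g$ is a H\"older domain. The pairs $(\alpha,\beta)$ with $J_\beta<J_\alpha$ have positive $\ttau\otimes\ttau$-measure.
\item\label{c3} For $\ttau$-almost every $\g$, the set $J_\g$ is not a quasicircle. For $\ttau\otimes\ttau$-almost every $(\alpha,\beta)$ we have $J_\alpha\cap J_\beta\ne\emptyset$. The set $J(G)$ is connected.
\end{enumerate}
\end{thm}

\begin{rem}
If $G$ is semi-hyperbolic, then $\g\mapsto J_\g$ is continuous, so $J_\alpha\cap J_\beta=\emptyset$ is an open condition. In that case ``almost every pair'' means ``every pair'', and the three classes are those of Sumi.
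\end{rem}

\begin{cor}\label{dis}
Let $G\in\mathcal G_{dis}$, and let $\tau$ have support $\G$. Then for $\ttau$-almost every $\g$, the set $J_\g$ is a Jordan curve of Hausdorff dimension less than two, and $A_\g$ is a H\"older domain.
\end{cor}

\subsection{Local connectivity of random Julia sets}\label{lc}
The next result also applies in the third class. It is proved in Section~\ref{pflc}.

\begin{df}
For $\tau$ with support $\G$, put
\[J_\tau=\{z\in\CC\mid z\in J_\g\mbox{ for $\ttau$-almost every }\g\}.\]
\end{df}

\begin{thm}\label{holder}
If $J_\tau\cap UH(G)=\emptyset$, then $A_\g$ is a H\"older domain for $\ttau$-almost every $\g$, with an exponent independent of $\g$. In particular, almost every $J_\g$ is locally connected and has Hausdorff dimension less than two.
\end{thm}

\begin{rem}
If some $g\in G$ maps $z$ into $F(G)$, then so do all nearby compositions, and hence $z\notin J_\tau$. Thus $J_\tau$ lies in the kernel Julia set $\bigcap_{g\in G}g^{-1}(J(G))$ of \cite{Sk}, which lies in $J(G)$. Theorem~\ref{holder} therefore covers every semi-hyperbolic $G$, and every $G$ with empty kernel Julia set. The latter case includes every $\G$ with an interior point in Poly$_{\deg\ge2}$, because the kernel Julia set is bounded and forward invariant, and so has no interior.
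\end{rem}

We do not know how far the hypothesis can be weakened.

\begin{ques}
Suppose that the Julia sets of the elements of $\G$ are not all equal. Is almost every $J_\g$ locally connected?
\end{ques}

\subsection{Examples}\label{exs}
The assertions of this subsection are proved in Section~\ref{pfexs}. The first example shows that Theorem~\ref{class} has to refer to $\tau$.

\begin{ex}\label{threshold}
Let $h_1(z)=z(1-z)/4$, $h_2(z)=4z(1-z)$ and $\tau=p\delta_{h_1}+(1-p)\delta_{h_2}$, where $0<p<1$. Then $G\in\mathcal G$ and $J(h_2)<J(h_1)$. If $p>1/2$, statement~\ref{c2} of Theorem~\ref{class} holds. If $p\le1/2$, statement~\ref{c3} holds, and almost no $J_\g$ is a Jordan curve. Hence $G$ is in none of the classes (I), (II), (III) of the introduction.
\end{ex}

We use the following case of \cite[Proposition 2.58]{S}. If $J(h_0)$ is connected, $z_0\in\intr K(h_0)$, and $\epsilon>0$ is small, then $h_0$ and
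\begin{equation}\label{h1}
h_1(z)=\epsilon(z-z_0)^3+z_0
\end{equation}
generate a semigroup in $\mathcal G_{dis}$. We also take $\epsilon$ so small that $h_1(K(h_0))$ lies in the component of $\intr K(h_0)$ containing $z_0$.

\begin{ex}\label{cremer}
Let $h_0(z)=\lambda z+(3-2\lambda)z^2+(\lambda-2)z^3$, with $\lambda$ chosen on the unit circle so that $0$ is a Cremer point. Let $\G=\{h_0,h_1\}$, with $z_0=1$ in (\ref{h1}). Then $J(h_0)$ is not locally connected, but $J_\g$ is a Jordan curve whenever $h_1$ occurs infinitely often in $\g$. If the orbit of $\g$ is dense, then $A_\g$ is not a John domain. So ``H\"older'' cannot be replaced by ``John'' in Corollary~\ref{dis}.
\end{ex}

\begin{prop}\label{siegel}
Let $J(h_0)$ be connected, $z_0\in\intr K(h_0)$, and $\G=\{h_0,h_1\}$ with $h_1$ as in (\ref{h1}). Let $\psi=\psi_{(h_0,h_0,\ldots)}$. If a continuous branch of $\arg((\psi(\zeta)-z_0)/\zeta)$ is unbounded, then $J_\g$ fails to be locally connected for a residual set of $\g$.
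\end{prop}

\begin{rem}
Hence a residual version of Corollary~\ref{dis} would imply that the external rays of a polynomial with connected Julia set never wind unboundedly around a Siegel disk. We do not address this question about a single polynomial. For recent work on the geometry of Siegel disks in arbitrary degree, see \cite{DLZ}.
\end{rem}

\section{Tools}\label{Tools}
\subsection{Basic properties of fiberwise Julia sets}
{\bf Notation:} $D(z,r)$ is the open Euclidean disk, and $d=\max_{h\in\G}\deg h$. When $\g$ is understood, we write $f_n=f_{\g,n}$ and $d_n=\deg f_{\g,n}$.

The function $(\deg h)^{-1}\log^+|h(z)|-\log^+|z|$ is bounded on $\G\times\CC$. Hence the Green's function $u_\g=\lim_n d_n^{-1}\log^+|f_n|$ is a uniform limit on $\GN\times\CC$. We call $u_\g(z)$ the potential of $z$. The following facts are standard; see \cite{FS,J} and \cite[Section 3]{S}.

\begin{lem}\label{basic}\
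\begin{enumerate}
\item The function $u_\g(z)$ is continuous in $(\g,z)$ and vanishes exactly when $z\in K_\g$. We have $u_{\sigma^n(\g)}\circ f_n=d_nu_\g$, and $|u_\g(z)-\log^+|z||\le C_0$ with $C_0=C_0(\G)$.
\item We have $f_n^{-1}(K_{\sigma^n(\g)})=K_\g$ and $f_n^{-1}(J_{\sigma^n(\g)})=J_\g$. The map $\g\mapsto K_\g$ is upper semicontinuous, and $\g\mapsto J_\g$ is lower semicontinuous. Moreover, $J(G)=\overline{\bigcup_\g J_\g}$.
\item The sets $K_\g$ and $J_\g$ are connected, and $P^*(G)\subset K_\g$. We have $u_\g(\psi_\g(\zeta))=\log|\zeta|$ and $f_n(\psi_\g(\zeta))=\psi_{\sigma^n(\g)}(c\zeta^{d_n})$, where $c=c(\g,n)$ has modulus one. The map $\g\mapsto\psi_\g$ is continuous for locally uniform convergence.
\end{enumerate}
\end{lem}

\subsection{The area of the slowly escaping set}
Fix $R\ge e^{C_0+2}$ such that $|h(z)|\ge4|z|$ for $h\in\G$ and $|z|\ge R/4$. Put
\[B=\overline{D(0,R)},\qquad B_n(\g)=f_{\g,n}^{-1}(B),\qquad m_n(\g)=\area(B_n(\g)\setminus K_\g).\]
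The sets $B_n(\g)$ decrease to $K_\g$. Also $K_\g\subset D(0,R/4)$ and $\{u_\g\le2\}\subset B$.

\begin{lem}\label{area}
If $\sum_n m_n(\g)^{1/2}<\infty$, then $\psi_\g$ extends continuously to $\{|\zeta|\ge1\}$. If $m_n(\g)=O(\theta^{2n})$ for some $\theta\in(0,1)$, then $A_\g$ is a H\"older domain with exponent $\kappa=\min\{1,\log(1/\theta)/\log d\}$.
\end{lem}
\begin{proof}
Let $|\zeta|=e^t$ with $0<t\le1/d_n$. The disk $D(\zeta,t/2)$ lies in $\{1<|\cdot|<e^{2t}\}$. So $\psi_\g$ maps it injectively into $\{0<u_\g<2/d_n\}\subset B_n\setminus K_\g$. The mean value inequality for $|\psi_\g'|^2$ gives
\[|\psi_\g'(\zeta)|\le 2m_n^{1/2}/t .\]
Hence the part of any external ray between the potentials $1/d_{n+1}$ and $1/d_n$ has length at most $2e\,m_n^{1/2}\log d$. If these bounds are summable, then $\psi_\g(r\zeta)$ converges uniformly on the unit circle as $r\downarrow1$.

For the second statement, let $1/d_{n+1}\le t\le1/d_n$. Then $t\ge d^{-n-1}$, so $\theta^{n+1}\le t^\kappa$ and $|\psi_\g'(\zeta)|=O(t^{\kappa-1})$. By the Hardy--Littlewood theorem, $\psi_\g$ is $\kappa$-H\"older.
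\end{proof}

\begin{lem}\label{koebe}
Let $\Omega$ be a Jordan domain with $P^*(G)\subset\Omega\subset D(0,R/4)$. There is a $C_1>1$ such that for all $\g$, all $n\ge0$ and all $z\in B\setminus\Omega$,
\[\sum_{f_n(w)=z}|f_n'(w)|^{-2}\le C_1(m_n-m_{n+1}),\qquad \area f_n^{-1}(B\setminus\Omega)\le C_1(m_n-m_{n+1}).\]
\end{lem}
\begin{proof}
Call the sum $\rho(z)$. Then $\area f_n^{-1}(X)=\int_X\rho$ for Borel sets $X\subset B\setminus\Omega$. If $D(z,2r)$ misses $P^*(G)$, then all inverse branches of $f_n$ are univalent on it. By Koebe's theorem, $\rho$ then varies by at most a universal factor on $D(z,r)$. The set $B\setminus\Omega$ is compact and connected, and it misses $P^*(G)$. So $\rho$ varies on it by at most a factor independent of $\g$ and $n$.

The disk $E=D(R/2,R/8)$ lies in $B\setminus\Omega$, and every $h\in\G$ maps it outside $B$. Therefore $f_n^{-1}(E)\subset B_n\setminus B_{n+1}$, which gives $\int_E\rho\le m_n-m_{n+1}$. Both inequalities follow.
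\end{proof}

\subsection{Two lemmas from analysis}
These lemmas are used only for Theorem~\ref{holder}. The first is a form of the distortion lemma in \cite{CJY}. The second is a standard maximal function argument (compare \cite{Bo}).

\begin{lem}\label{dist}
Suppose that a non-constant polynomial $g$ has degree at most $N$ on each component of $g^{-1}(D(z,2r))$. Let $W$ be a component of $g^{-1}(D(z,r))$, and let $D(y,s)\subset D(z,r)$. Then
\[\area\big(W\cap g^{-1}(D(y,s))\big)\ge c\,(\diam W)^2,\]
where $c>0$ depends only on $N$ and $s/r$.
\end{lem}
\begin{proof}
Choose $w\in W$ with $g(w)=y$. Let $\chi$ be a conformal map of the unit disk onto the component of $g^{-1}(D(z,2r))$ containing $W$, with $\chi(0)=w$. Then $b=(g\circ\chi-z)/(2r)$ is a Blaschke product of degree at most $N$. The set $\{|b|<1/2\}$ is covered by the pseudo-hyperbolic disks of radius $2^{-1/N}$ around the zeros of $b$. Its connected subset $\chi^{-1}(W)$ contains $0$, and so lies in a disk $D(0,r_N)$ with $r_N<1$. By Koebe's theorem, $\diam W\le C_N|\chi'(0)|$.

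By Schwarz's lemma, $|b(\zeta)-b(0)|\le2|\zeta|$. Hence $\chi(D(0,s/(4r)))$ lies in $W\cap g^{-1}(D(y,s))$. Its area is at least $\pi(s/(4r))^2|\chi'(0)|^2$.
\end{proof}

\begin{lem}\label{sparse}
Let $E_i\subset W_i\subset B$ be countably many Borel sets such that $\area E_i\ge c(\diam W_i)^2>0$ and $\sum_i1_{E_i}\le N$. Put $\Phi=\sum_i1_{W_i}$. Then $\area\{\Phi\ge t\}\le Ce^{-t/C}$ for all $t>0$, where $C$ depends only on $c$, $N$ and $R$.
\end{lem}
\begin{proof}
Let $s\ge2$ and $1/s+1/s'=1$. The Hardy--Littlewood maximal operator $M$ has norm $O(s)$ on $L^{s'}(\CC)$. For $v\ge0$ and $x\in W_i$ we have $\int_{W_i}v\le\pi(\diam W_i)^2Mv(x)$. Averaging over $x\in E_i$ and summing over $i$, we get
\[\int\Phi v\le\frac\pi c\sum_i\int_{E_i}Mv\le\frac{\pi N}c\int_BMv\le C's\|v\|_{s'} .\]
Hence $\|\Phi\|_s\le C's$. For $t\ge2eC'$, apply Chebyshev's inequality with $s=t/(eC')$. For smaller $t$, use that $\Phi$ vanishes outside $B$.
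\end{proof}

\section{Proofs of the main results}\label{Proofs}
\subsection{Proofs of results in \ref{fib}}\label{pffib}
Let $\Omega$ be as in Theorem~\ref{crit}. We call $n\ge0$ a {\bf good time} for $\g$ if $\Omega\subset K_{\sigma^n(\g)}$. We may assume that $\Omega\subset D(0,R/4)$, since otherwise there are no good times. Put $\theta=(1-1/C_1)^{1/2}$, with $C_1$ from Lemma~\ref{koebe}.

\begin{lem}\label{decay}
For all $\g$ and $n$, we have $m_n(\g)\le\pi R^2\theta^{2N_n(\g)}$.
\end{lem}
\begin{proof}
At a good time $n$ we have $B_n\setminus K_\g\subset f_n^{-1}(B\setminus\Omega)$. Lemma~\ref{koebe} gives $m_n\le C_1(m_n-m_{n+1})$, that is, $m_{n+1}\le\theta^2m_n$. At any other time, $m_{n+1}\le m_n$.
\end{proof}

\begin{lem}\label{jordan}
If $\g$ has infinitely many good times and $\psi_\g$ extends continuously to the unit circle, then $J_\g$ is a Jordan curve.
\end{lem}
\begin{proof}
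The domain $\Omega$ contains all finite critical values of $f_n$. So $f_n^{-1}(\Omega)$ is connected, by the Riemann--Hurwitz formula. It contains the forward invariant set $P^*(G)$, and it lies in $K_\g$ if $n$ is good. Thus a single component $U$ of $\intr K_\g$ contains $f_n^{-1}(\Omega)$ for all good $n$.

We claim that $J_\g\subset\overline U$. Suppose that a disk around a point $z\in J_\g$ misses $U$. On this disk the maps $f_n$, with $n$ good, omit $\Omega$ and so form a normal family. But they are bounded at $z$ and tend to $\infty$ on a non-empty open subset of the disk. This is impossible, and the claim follows.

The extension of $\psi_\g$ maps the unit circle onto $J_\g$. If it is not injective there, then two external rays land at the same point. Together with that point and $\infty$, they form a Jordan curve disjoint from $U$. Each side of this curve contains a point of $J_\g$, because $\psi_\g$ is not constant on any arc of the circle. By the claim, the connected set $U$ meets both sides, which is a contradiction.
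\end{proof}

\noindent{\bf Proof of Theorem~\ref{crit}:}
Combine Lemmas~\ref{decay}, \ref{area} and \ref{jordan}.\qed

\medskip
For Theorem~\ref{every} we use three known results on a polynomial with connected Julia set. A bounded Fatou component that is not eventually mapped to a Siegel disk is a Jordan domain \cite{RY}. The boundary of an immediate attracting or parabolic basin contains a repelling periodic point \cite{PZ}. Every repelling periodic point, and every iterated preimage of one, is the landing point of an external ray \cite[Section 18]{M}.

\medskip
\noindent{\bf Proof of Theorem~\ref{every}:}
Every generator maps $K(h_0)$ into itself, so $K(h_0)\subset K_\omega$ for all $\omega\in\GN$. Let $\Omega$ be the domain bounded by an equipotential of $h_0$, chosen so close to $K(h_0)$ that $h(\overline\Omega)\subset V_h$ for all $h\ne h_0$. Then $P^*(G)\subset\Omega$, and $n$ is a good time whenever $\g_{n+1}\ne h_0$. Fix a point $a\in\Omega$ that is not critical for any generator. For $h\ne h_0$ put $\omega^h=(h,h_0,h_0,\ldots)$ and $\varphi_h=\psi_{\omega^h}^{-1}$. Note that $K_{\omega^h}=h^{-1}(K(h_0))\supset\Omega$.

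\medskip
\noindent Claim 1: A continuous branch of $\arg((z-a)/\varphi_h(z))$ on $\CC\setminus K_{\omega^h}$ is bounded.

By Sullivan's theorem and the classification of Fatou components, $V_h$ is eventually mapped onto an immediate attracting or parabolic basin. By the results quoted above, $V_h$ is a Jordan domain, and some external ray of $h_0$ lands at a point $p\in\partial V_h$. Join $h(a)$ to $p$ by an arc in $V_h\cup\{p\}$ that begins with a straight segment, and continue along the ray to $\infty$. Lift this arc under $h$, starting at $a$. The lift $\Lambda$ is a simple arc from $a$ to $\infty$, made of an arc in $K_{\omega^h}$ and an external ray of $\omega^h$.

Along $\Lambda\setminus\{a\}$, the function $\arg(z-a)$ has limits at both ends, so it is bounded. A branch of $\log(z-a)$ maps $\CC\setminus\Lambda$ onto the region between two adjacent lifts of $\Lambda$. Hence $\arg(z-a)$ is bounded on $\CC\setminus\Lambda$. A branch of $\arg\varphi_h$ on $\CC\setminus(K_{\omega^h}\cup\Lambda)$ takes values in an interval of length $2\pi$. This proves Claim 1.

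\medskip
Let $n_1<n_2<\cdots$ be the integers $n\ge0$ with $\g_{n+1}\ne h_0$. Fix $k$, and put $n=n_k$, $h=\g_{n+1}$, $\g'=\sigma^n(\g)$ and $Q=d_{n_{k+1}}/d_n$. Let $\xi_0$ be the part of an external ray of $\g$ between the potentials $1/d_{n_{k+1}}$ and $1/d_n$. Then $\xi=f_n(\xi_0)$ is the part of an external ray of $\g'$ between the potentials $1/Q$ and $1$. It lies in $B\setminus\Omega$.

\medskip
\noindent Claim 2: The oscillation of $\arg(z-a)$ along $\xi$ is bounded independently of $k$ and of the ray.

The sequences $\g'$ and $\omega^h$ have the same first $n_{k+1}-n$ entries. So $|u_{\g'}-u_{\omega^h}|\le2C_0/Q$ by Lemma~\ref{basic}. Since $K_{\omega^h}\subset K_{\g'}$, the function
\[L(\zeta)=\log\big(\varphi_h(\psi_{\g'}(\zeta))/\zeta\big)\]
has a holomorphic branch on $\{|\zeta|>1\}$, and $|\mathrm{Re}\,L|\le2C_0/Q$. The gradient estimate for harmonic functions gives
\[|L'(\zeta)|\le\frac{4C_0}{Q(|\zeta|-1)}\le4C_0\qquad\mbox{for }|\zeta|\ge e^{1/Q}.\]
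Hence $\arg\varphi_h$ oscillates by at most $4eC_0$ along $\xi$. Since $\G$ is finite, Claim 2 follows from Claim 1.

\medskip
The set $B\setminus\Omega$ is a compact annulus with smooth boundary that surrounds $a$. By Claim 2, each subarc of $\xi$ is homotopic in it, with fixed endpoints, to a path of length at most a constant $C_2$. Over this annulus $f_n$ is a covering, and $|f_n'|^{-1}\le(C_1m_n)^{1/2}$ by Lemma~\ref{koebe}. Lifting the homotopies and using Lemma~\ref{decay}, we get
\[\diam\xi_0\le C_2(C_1m_{n_k})^{1/2}=O(\theta^k).\]
These bounds are summable in $k$ and uniform in the ray. So $\psi_\g$ extends continuously to the circle, and Lemma~\ref{jordan} applies.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{two}:}
By \cite[Proposition 2.23 and Theorem 2.19(5)]{S}, the generators can be named $h_0,h_1$ so that $h_1(J(h_0))\subset\intr K(h_0)$. The set $J(h_0)$ is connected, and the components of $\intr K(h_0)$ are simply connected. So $h_1(K(h_0))$ lies in one of them. By Theorem~\ref{every}, all but countably many $J_\g$ are Jordan curves. By \cite[Theorem 1.5(2)]{Stwo}, we have $h_0^{-1}(J(G))\cap h_1^{-1}(J(G))=\emptyset$, and $J(G)$ is the disjoint union of the connected sets $J_\g$. Hence these sets are the components of $J(G)$.\qed

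\medskip
\noindent{\bf Proof of Theorem~\ref{qc}:}
Since $J_\g$ is a quasicircle, $\psi_\g^{-1}$ extends to a quasiconformal homeomorphism $\varphi$ of $\CC$, and $u_\g=\log^+|\varphi|$. Such a map is quasisymmetric (see \cite{AIM}). That is, there is an increasing function $\eta$ such that
\[|z-x|\le t|w-x|\quad\mbox{implies}\quad|\varphi(z)-\varphi(x)|\le\eta(t)|\varphi(w)-\varphi(x)|.\]
For $n\ge1$ and $x\in J_\g$, choose $r>0$ with $\max_{|z-x|=r}|\varphi(z)-\varphi(x)|=1/d_n$, and put $F_{n,x}(\zeta)=f_n(x+r\zeta)$. These polynomials have three properties.
\begin{enumerate}
\item[(a)] We have $u_{\sigma^n(\g)}(F_{n,x}(\zeta))=d_nu_\g(x+r\zeta)\le\eta(|\zeta|)$. So the $F_{n,x}$ are locally uniformly bounded on $\CC$.
\item[(b)] The set $\varphi(D(x,r))$ contains $D(\varphi(x),1/(\eta(1)d_n))$, and $\eta(1)\ge1$. So $u_{\sigma^n(\g)}\circ F_{n,x}$, which vanishes at $0$, is at least $1/(2\eta(1))$ somewhere in the closed unit disk. As the functions $u_\omega$ are equicontinuous, no limit of the $F_{n,x}$ is constant.
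\item[(c)] In the unit disk, $F_{n,x}$ takes each value of $A_{\sigma^n(\g)}$ at most once, counted with multiplicity. Indeed, a finite such value is not critical. If two distinct points $z,z'\in D(x,r)\cap A_\g$ had the same image, then $\varphi(z)^{d_n}=\varphi(z')^{d_n}$. This would give $|\varphi(z)-\varphi(z')|\ge2\sin(\pi/d_n)\ge4/d_n$, contrary to the choice of $r$.
\end{enumerate}

Let $F=\lim_kF_{n_k,x_k}$, and suppose that $F'(0)=0$. By (b) and Rouch\'e's theorem, there is a neighborhood of $F(0)$ each point of which is taken at least twice in the unit disk by $F_{n_k,x_k}$, for all large $k$. The points $F_{n_k,x_k}(0)\in\partial A_{\sigma^{n_k}(\g)}$ tend to $F(0)$, so this contradicts (c).

Thus the closure of $\{F_{n,x}\}$ is a compact family of entire functions with non-zero derivative at $0$. Hence there is a $\delta>0$ such that, for all $n$ and all $x\in J_\g$, the map $f_n$ has an inverse branch on $D(f_n(x),\delta)$ sending $f_n(x)$ to $x$. All preimages of a point $y\in J_{\sigma^n(\g)}$ lie in $J_\g$. So $f_n$ has $d_n$ distinct inverse branches on $D(y,\delta)$, and this disk contains no critical value. This proves the first statement.

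Now let the orbit of $\g$ be dense. Take $g=h_k\circ\cdots\circ h_1$ with $h_i\in\G$, and take $\omega\in\GN$. Choose $n_j$ with $\sigma^{n_j}(\g)\to(h_1,\ldots,h_k,\omega_1,\omega_2,\ldots)$. Each finite critical value of $g$ is a limit of critical values of $f_{\sigma^{n_j}(\g),k}$, and these are critical values of $f_{\g,n_j+k}$. By lower semicontinuity, each point of $J_\omega$ is a limit of points of $J_{\sigma^{n_j+k}(\g)}$. So the finite critical values of $g$ are at distance at least $\delta$ from $J_\omega$. By Lemma~\ref{basic}, $\dist(P^*(G),J(G))\ge\delta$.\qed

\subsection{Proofs of results in \ref{ran}}\label{pfran}
We use the following part of Sumi's classification of hyperbolic semigroups (\cite[Theorem 2.54]{S}, \cite{SIII}). If $G\in\mathcal G$ is hyperbolic, then either all $J_\g$ are $K$-quasicircles for one $K$, or, for every $\tau$ with support $\G$, almost no $J_\g$ is a quasicircle.

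\medskip
\noindent{\bf Proof of Theorem~\ref{class}:}
The three statements exclude one another. Suppose that statement~\ref{c1} fails. Then almost no $J_\g$ is a quasicircle. For hyperbolic $G$ this is the result just quoted. For non-hyperbolic $G$ it follows from Theorem~\ref{qc}, because almost every $\g$ has a dense orbit.

The map $\g\mapsto J_\g$ is semicontinuous, hence Borel. So the set
\[\mathcal D=\{(\alpha,\beta)\mid J_\alpha\cap J_\beta=\emptyset\}\]
is measurable. We distinguish two cases.

\medskip
\noindent Case 1: $\mathcal D$ has positive measure. Let $(\alpha,\beta)\in\mathcal D$. The connected set $J_\beta$ lies either in $\intr K_\alpha$ or in $A_\alpha$. In the first case $K_\beta\subset\intr K_\alpha$, by the maximum principle. In the second case the connected set $K_\alpha$ misses $\partial K_\beta$, and it meets $K_\beta$ because both sets contain $P^*(G)$. So $K_\alpha\subset\intr K_\beta$. By symmetry, the pairs with $K_\beta\subset\intr K_\alpha$ have positive measure. For these pairs $J_\beta<J_\alpha$.

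By Fubini's theorem there is a $\beta$ with $\ttau\{\alpha\mid K_\beta\subset\intr K_\alpha\}>0$. The closures of the Jordan domains $\{u_\beta<1/k\}$ decrease to $K_\beta$. So one of these domains, say $\Omega$, satisfies $\ttau\{\alpha\mid\Omega\subset K_\alpha\}>0$. It contains $P^*(G)$. By Birkhoff's theorem, $\lim_nN_n(\g)/n>0$ almost surely. Theorem~\ref{crit} now gives statement~\ref{c2}.

\medskip
\noindent Case 2: $\mathcal D$ has measure zero. There are an $\alpha$ and a set $\mathcal V$ of full measure such that $J_\beta$ meets $J_\alpha$ for all $\beta\in\mathcal V$. The set $J_\alpha\cup\bigcup_{\beta\in\mathcal V}J_\beta$ is connected. Since $\mathcal V$ is dense in $\GN$, Lemma~\ref{basic} shows that this set is dense in $J(G)$. Hence $J(G)$ is connected, and statement~\ref{c3} holds.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{dis}:}
Statement~\ref{c3} is excluded, since $J(G)$ is disconnected. The exterior of a quasicircle is a H\"older domain. So each of statements~\ref{c1} and \ref{c2} gives the conclusion.\qed

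\subsection{Proofs of results in \ref{lc}}\label{pflc}
{\bf Proof of Theorem~\ref{holder}:}
By Lemma~\ref{area}, it suffices to show that $m_T(\g)$ almost surely decays exponentially in $T$, at a rate independent of $\g$.

\medskip
\noindent Step 1: Disks near $J_\tau$. If $z\notin J_\tau$, then some fixed disk around $z$ misses $J_\g$ with positive probability. So $J_\tau$ is compact. By hypothesis, we can cover it by disks $V_i=D(z_i,r_i)\subset D(0,R/2)$, $1\le i\le a$, with the following properties. Each $z_i$ lies in $J_\tau$, and there is an $N$ such that every $g\in G\cup\{\mathrm{id}\}$ has degree at most $N$ on each component of $g^{-1}(D(z_i,2r_i))$. Put $V=\bigcup_iV_i$. If $J_\tau=\emptyset$, we take $a=0$.

\medskip
\noindent Step 2: Disks away from $J_\tau$. Let $z\in B\setminus V$. With positive probability, $z\in A_\g\cup\intr K_\g$. For each such $\g$, some disk around $z$ misses $B_\ell(\g)\setminus K_\g$ for all large $\ell$. By countable additivity and compactness, there are disks $\Delta_1,\ldots,\Delta_b$ covering $B\setminus V$, an $\ell\in\NN$ and a $p>0$ such that each of the events
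\[X_j=\{\g\mid\Delta_j\cap(B_\ell(\g)\setminus K_\g)=\emptyset\}\]
has probability at least $2p$. Choose a $q\in\NN$ and Borel sets $Y_j\subset\GN$, depending only on the first $q$ coordinates, with $\ttau(X_j\triangle Y_j)<p/(16b)$. Then $\ttau(Y_j)\ge p$. For $z\in B\setminus V$, let $j(z)$ be the least $j$ with $z\in\Delta_j$.

\medskip
\noindent Step 3: A large deviation estimate. For $x\in B$ and $n\ge0$, put $\xi_n(\g,x)=0$ if
\[f_n(x)\in B\setminus V\quad\mbox{and}\quad\sigma^n(\g)\notin Y_{j(f_n(x))},\]
and put $\xi_n(\g,x)=1$ otherwise. Let $S_T=\sum_{n<T}\xi_n$.

Fix $x$. The variable $\xi_n$ depends only on $\g_1,\ldots,\g_{n+q}$. Given $\g_1,\ldots,\g_n$, it equals $1$ with probability at least $p$. So the conditional expectation of $e^{-\xi_n}$ is at most $1-p(1-e^{-1})\le e^{-3p/5}$. We condition successively within each residue class of $n$ modulo $q$, and combine the $q$ classes by H\"older's inequality. This gives
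\[\int e^{-S_T/q}\,d\ttau\le e^{-3pT/(5q)},\qquad\mbox{and so}\qquad\ttau\{S_T\le pT/2\}\le e^{-pT/(10q)}.\]
Put $L_T(\g)=\{x\in B\mid S_T(\g,x)\le pT/2\}$. By Fubini's theorem, the series $\sum_Te^{pT/(20q)}\area L_T(\g)$ has finite expectation. Hence, almost surely,
\begin{equation}\label{LT}
\area L_T(\g)=O(e^{-pT/(20q)}).
\end{equation}

\medskip
\noindent Step 4: Holes near $J_\tau$. Almost surely every $z_i$ lies in $J_\g$, and then every $V_i$ meets $A_\g$. So for some $k\in\NN$ the event
\[H=\{\g\mid\mbox{each }V_i\setminus B_k(\g)\mbox{ contains a closed disk of radius }1/k\}\]
has probability greater than $1-p/16$.

Fix $\g$. Consider all triples $(n,i,W)$ where $\sigma^n(\g)\in H$ and $W$ is a component of $f_n^{-1}(V_i)$. For each triple put $E=W\setminus B_{n+k}(\g)$. By Lemma~\ref{dist}, $\area E\ge c(\diam W)^2$, with $c>0$ independent of the triple and of $\g$. Moreover $E\subset B_n(\g)\setminus B_{n+k}(\g)$, so each point lies in at most $ak$ of the sets $E$. The sum of the indicator functions of the sets $W$ is
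\[\Phi(x)=\sum_{n:\ \sigma^n(\g)\in H}\ \sum_{i=1}^a1_{V_i}(f_n(x)).\]
Lemma~\ref{sparse} gives a constant $C$, independent of $\g$, such that
\begin{equation}\label{Phi}
\area\{\Phi\ge pT/4\}\le Ce^{-T/C}.
\end{equation}

\medskip
\noindent Step 5: Conclusion. The event $Z=(\GN\setminus H)\cup\bigcup_j(Y_j\setminus X_j)$ has probability less than $p/8$. By Birkhoff's theorem, for almost every $\g$ and all large $T$, at most $pT/8$ of the times $n<T$ satisfy $\sigma^n(\g)\in Z$. Fix such $\g$ and $T$, with $\ell\le pT/8$.

Let $x\in B_T(\g)\setminus(K_\g\cup L_T(\g))$. More than $pT/2$ of the times $n<T$ satisfy $\xi_n=1$. At least $pT/4$ of these also satisfy $n\le T-\ell$ and $\sigma^n(\g)\notin Z$. Take such an $n$. Then
\[f_n(x)\in B_\ell(\sigma^n(\g))\setminus K_{\sigma^n(\g)}.\]
Suppose that $f_n(x)\notin V$, and let $j=j(f_n(x))$. The last formula shows that $\sigma^n(\g)\notin X_j$, while $\xi_n=1$ shows that $\sigma^n(\g)\in Y_j$. This contradicts $\sigma^n(\g)\notin Z$. So $f_n(x)\in V$, and also $\sigma^n(\g)\in H$. It follows that $\Phi(x)\ge pT/4$. We have shown that
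\[B_T(\g)\setminus K_\g\subset L_T(\g)\cup\{\Phi\ge pT/4\}.\]
The required decay follows from (\ref{LT}) and (\ref{Phi}).\qed

\subsection{Proofs of results in \ref{exs}}\label{pfexs}
{\bf Proof of the assertions in Example~\ref{threshold}:}
Both maps send $[0,1]$ into itself, and their finite critical values lie there. So $G\in\mathcal G$. The set $J(h_2)=[0,1]$ lies in the basin of the attracting fixed point $0$ of $h_1$. Hence $J(h_2)<J(h_1)$, and statement~\ref{c1} fails. Put $\lambda_n=\g_n'(0)\in\{1/4,4\}$. The mean of $\log\lambda_n$ is $(1-2p)\log4$.

Let $p\le1/2$. The products $\lambda_1\cdots\lambda_n=f_n'(0)$ are almost surely unbounded. So, almost surely, $0\in J_{\sigma^n(\g)}$ for all $n$, and $\g_n=h_2$ for some $n$. For that $n$, the maps $\g_n$ and $\g_{n+1}$ send $1/2\mapsto1\mapsto0$. Hence $f_n$ has a critical point on $J_\g$. If $J_\g$ were a Jordan curve, then $f_n:\intr K_\g\to\intr K_{\sigma^n(\g)}$ would be a proper map of degree $d_n$ between simply connected domains. By the Riemann--Hurwitz formula, all $d_n-1$ finite critical points would lie in $\intr K_\g$. So $J_\g$ is not a Jordan curve, and statement~\ref{c3} holds.

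Let $p>1/2$. Choose $s>0$ with $(1-2p)\log4+\log(1+s)<0$. Almost surely, $M=\sup_{n\ge0}\prod_{j\le n}\lambda_j(1+s)$ is finite. Since $|\g_j(z)|\le\lambda_j(1+s)|z|$ for $|z|\le s$, we get $D(0,s/M)\subset K_\g$. So some fixed disk around $0$ lies in $K_\g$ with positive probability. An iterate of $h_1$ maps an open neighborhood $U$ of $[0,1]$ into this disk. Hence $U\subset K_\alpha$ with positive probability. By upper semicontinuity, $K_\beta\subset U$ for all $\beta$ near $(h_2,h_2,\ldots)$. Thus statement~\ref{c3} fails, and statement~\ref{c2} holds.\qed

\medskip
\noindent{\bf Proof of the assertions in Example~\ref{cremer}:}
The point $1$ is a superattracting fixed point of $h_0$. A Cremer point lies in the closure of the critical orbits, so the other critical orbit is bounded and $J(h_0)$ is connected. Because of the Cremer point, $J(h_0)$ is not locally connected. (For these facts and for the existence of $\lambda$, see \cite[Sections 11 and 18]{M}.) The assertion about Jordan curves follows from Theorem~\ref{every}.

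Suppose that $\g$ has a dense orbit and that $A_\g$ is a John domain. In a simply connected John domain, the hyperbolic geodesics to the center are John arcs \cite{NV}. So there is a $C\ge1$ such that $|z-w|\le C\dist(z,J_\g)$ whenever $z\in B\setminus K_\g$ and $w$ lies on the external ray through $z$ at a lower potential.

Let $\Omega$ be as in the proof of Theorem~\ref{every}, and put $2r=\dist(B\setminus\Omega,P^*(G))$. Let $\g_{n+1}=h_1$, and let $z\in B\setminus K_{\sigma^n(\g)}$ satisfy $\dist(z,J_{\sigma^n(\g)})<r/(9C)$. Apply Koebe's theorem to an inverse branch of $f_n$ on $D(z,2r)$. We obtain
\[|z-w|\le9C\dist(z,J_{\sigma^n(\g)})<r\]
as $w$ moves down the external ray through $z$, for as long as it stays in $\overline{D(z,r)}$. Hence $w$ never leaves this disk, and the inequality holds on the whole remaining part of the ray.

Now let $\sigma^n(\g)$ tend to $\omega=(h_1,h_0,h_0,\ldots)$ along a subsequence. By Lemma~\ref{basic}, the same inequality holds on the external rays of $\omega$ near $J_\omega$. Since $\dist(\psi_\omega(\zeta),J_\omega)\to0$ uniformly as $|\zeta|\downarrow1$, the map $\psi_\omega$ extends continuously to the circle. Then $J(h_0)=h_1(J_\omega)$ is locally connected, which is a contradiction.\qed

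\medskip
\noindent{\bf Proof of Proposition~\ref{siegel}:}
For every $\g$ we have $z_0\in\intr K(h_0)\subset\intr K_\g$. Let $v_\g$ be a continuous branch of $\arg((\psi_\g(\zeta)-z_0)/\zeta)$ on $\{|\zeta|>1\}$. If $J_\g$ is locally connected, then $v_\g$ is bounded, by Carath\'eodory's theorem. The oscillation of $v_\g$ is lower semicontinuous in $\g$. So the set of $\g$ with $v_\g$ unbounded is a $G_\delta$ set, and it remains to show that it is dense.

Let $\omega=(h_1,h_0,h_0,\ldots)$. The identity $\epsilon(\psi_\omega(\zeta)-z_0)^3=\psi(c\zeta^3)-z_0$ shows that $v_\omega$ is unbounded. Suppose that $\sigma^n(\g)=\omega$. Take a Jordan domain $\Omega$ with $K(h_0)\subset\Omega\subset K_\omega$. The point $z_0$ and all the roots $a_i$ of $f_n-z_0$ lie in the domain $f_n^{-1}(\Omega)\subset K_\g$. Each $a_i$ can be joined to $z_0$ there by a polygonal arc, so $\arg((z-a_i)/(z-z_0))$ is bounded on $A_\g$. Factoring $f_n-z_0$, we see that $v_\omega(c\zeta^{d_n})-d_nv_\g(\zeta)$ is bounded, where $c=c(\g,n)$. Hence $v_\g$ is unbounded. Such sequences $\g$ are dense in $\GN$.\qed

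\end{document}
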